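# A short proof of blow-up near sign-changing steady states of the semilinear heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marino, Pacella and Sciunzi proved that, for certain nearly critical sign-changing steady states $u$ of $v_t-\Delta v=|v|^{p-1}v$, the solution starting from $\theta u$ blows up for all $\theta\ne1$ close to $1$. Their proof is an asymptotic analysis of $u$ and of the first eigenfunction of the linearized operator. We replace that analysis by two elementary inequalities, valid for each individual solution. We also prove the parabolic step directly, without a priori bounds for global solutions. As by-products, the energy hypothesis can be dropped, and a known blow-up at the critical exponent is shown to occur in finite time.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded smooth domain. Let $p>1$ and $f(s)=|s|^{p-1}s$. Given a classical solution $u\not\equiv0$ of
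$$-\Delta u=f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\tag{1}$$
let $v_\theta$ be the maximal classical solution of
$$v_t-\Delta v=f(v),\qquad v|_{\partial\Omega}=0,\qquad v(0)=\theta u.$$
We say that $u$ has **two-sided blow-up** if there is $\varepsilon>0$ such that $v_\theta$ blows up in finite time whenever $0<|\theta-1|<\varepsilon$. Since $v_1=u$ is global, the set of initial data of global solutions is then not star-shaped about $0$.

Let $-\mu$ be the first Dirichlet eigenvalue of $-\Delta-p|u|^{p-1}$, and let $\varphi>0$ be its eigenfunction, with $\|\varphi\|_2=1$. Thus
$$\Delta\varphi+p|u|^{p-1}\varphi=\mu\varphi,\tag{2}$$
$$p\int|u|^{p-1}\psi^2\le\int|\nabla\psi|^2+\mu\int\psi^2\qquad\text{for all }\psi\in H^1_0(\Omega).\tag{3}$$
Integrals are over $\Omega$ unless indicated otherwise. For $n\ge3$, write $p_S=\frac{n+2}{n-2}$ and let $S$ be the best Sobolev constant.

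**Theorem A** (Marino–Pacella–Sciunzi [9]). *Let $n\ge3$, and let $(u_p)$ be a family of sign-changing solutions of (1) such that, as $p\uparrow p_S$,*
$$\text{(a)}\quad\int|\nabla u_p|^2\to2S^{n/2},\qquad\qquad\text{(b)}\quad\frac{\max u_p}{\min u_p}\to-\infty.$$
*Then for all $p$ sufficiently close to $p_S$, the solution $u=u_p$ satisfies $\int u\varphi>0$ and has two-sided blow-up.*

### Previous work

Cazenave, Dickstein and Weissler [1] discovered this phenomenon for radial solutions in a ball. They also showed that, for subcritical $p$ and in any domain, a sign-changing solution with $\int u\varphi\ne0$ has two-sided blow-up. This criterion rests on the blow-up of solutions lying above or below $u$ (see also Gazzola and Weth [6]). The proof of that fact uses the theorem that global solutions are bounded when $p$ is subcritical.

The proof of Theorem A in [9], the only one I know, quotes this criterion and obtains $\int u\varphi>0$ in four steps:

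1. The rescaled solutions converge to the standard bubble. This uses the energy level in (a) and the classification of positive entire solutions of the critical equation.
2. Minimizing sequences for the limiting eigenvalue problem on $\mathbb R^n$ are compact.
3. The rescaled eigenvalues and eigenfunctions converge.
4. Tail estimates allow passage to the limit in the rescaled integral $\int f(u)\varphi$.

The same scheme is used for $n=2$ and $p\to\infty$ by Dickstein, Pacella and Sciunzi [4] and by De Marchis and Ianni [3]. Ianni, Musso and Pistoia [7] use it for $p=p_S$ in domains with a small hole.

### What is new

Our proof needs none of the four steps, and no bound on global solutions. It gives an explicit criterion for a single solution. Replacing $u$ by $-u$ if necessary, assume that $\max u=\|u\|_\infty$. Put
$$M=\max u,\qquad m=-\min u,\qquad E=\int|\nabla u|^2=\int|u|^{p+1},\qquad\delta=p+1-\frac{n(p-1)}2.$$

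**Theorem B.** *Let $n\ge2$ and $p>1$. If a sign-changing solution of (1) satisfies*
$$\Big(\frac Mm\Big)^{p-1}M^{\delta}>\frac{2p}{p-1}\,p^{n/2}E,\tag{4}$$
*then $\int u\varphi>0$ and $u$ has two-sided blow-up.*

**Proof that Theorem B implies Theorem A.** Let $\Lambda>0$ be the first Dirichlet eigenvalue of $-\Delta$ in $\Omega$. From $\Lambda\int u^2\le E\le M^{p-1}\int u^2$ we get $M^{p-1}\ge\Lambda$. As $p\uparrow p_S$ we have $\delta=\frac{n-2}2(p_S-p)\downarrow0$, so
$$M^\delta\ge\Lambda^{\delta/(p-1)}\to1.$$
By (b), the left side of (4) tends to infinity. By (a), the right side stays bounded. ∎

The main observation is that the sign of $\int u\varphi$ can be found without knowing the shape of $\varphi$. Integrating (2) shows that the average of $|u|^{p-1}$ with weight $\varphi$ is at least $\mu/p$. So a rough lower bound on $\mu$ is enough, and a single test function in (3) supplies one.

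Sections 2 and 3 prove Theorem B. They use only textbook facts: maximum principles, the Hopf lemma, the spectral theorem, linear parabolic smoothing and local well-posedness (see [10]). Section 4 contains extensions that are not needed for Theorem A.

## 2. Two inequalities

**Lemma 1.** *If $u$ changes sign and $\mu>2p\,m^{p-1}$, then $\int u\varphi>0$.*

*Proof.* Integrate (2) against $u$ and against $1$. By (1), and because the outer normal derivative of $\varphi$ is nonpositive,
$$\mu\int u\varphi=(p-1)\int|u|^{p-1}u\,\varphi,\qquad\mu\int\varphi\le p\int|u|^{p-1}\varphi.$$
(The first identity is also used in [4, 9].) Next, we have pointwise
$$|u|^{p-1}(u-m)\ge-2m^p.$$
Indeed, the left side is nonnegative where $u\ge m$, and $|u|\le m$ everywhere else. Therefore
$$\frac{\mu}{p-1}\int u\varphi\ \ge\ m\int|u|^{p-1}\varphi-2m^p\int\varphi\ \ge\ m\Big(\frac\mu p-2m^{p-1}\Big)\int\varphi\ >\ 0.\qquad∎$$

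**Lemma 2.** *Every nonzero solution of (1) satisfies $\mu E\ge(p-1)\,p^{-n/2}M^{p-1+\delta}$.*

*Proof.* We insert a power of $u$ in (3), a classical device in the study of stable solutions [2, 5]. Testing (1) with $f(u)$ gives
$$p\int|u|^{p-1}|\nabla u|^2=\int|u|^{2p}.$$
Hence (3), with $\psi=|u|^{(p+1)/2}$, gives
$$\mu E\ge\Big(p-\frac{(p+1)^2}{4p}\Big)\int|u|^{2p}\ge\frac34(p-1)\int|u|^{2p}.\tag{5}$$

To bound the last integral from below, extend $u$ by zero and let $G_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$. The function $h=e^{tM^{p-1}}G_t*|u|$ is a nonnegative supersolution of the linear equation $z_t=\Delta z+|u|^{p-1}z$, and $h(0)=|u|$. Since $u$ solves this equation and vanishes on $\partial\Omega$, the maximum principle gives $u\le h$. Evaluating at a maximum point $x_0$ of $u$ and applying Jensen's inequality, we get
$$M^q\le e^{qtM^{p-1}}\int G_t(x-x_0)\,|u(x)|^q\,dx\qquad(q\ge1,\ t>0).\tag{6}$$
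Take $q=2p$ and $t=1/(2pM^{p-1})$, and use $G_t\le(4\pi t)^{-n/2}$. This gives
$$\int|u|^{2p}\ge\frac1e\Big(\frac{2\pi}{p}\Big)^{n/2}M^{p-1+\delta}.$$
Insert this in (5) and note that $\frac34(2\pi)^{n/2}>e$. ∎

By Lemma 2, condition (4) implies $\mu>2p\,m^{p-1}$. By Lemma 1, it therefore implies $\int u\varphi>0$.

These two lemmas replace Sections 2–4 of [9]. Theorem A would now follow by quoting the criterion of Cazenave, Dickstein and Weissler, as [9] does. We prove that step as well, for all $p>1$.

## 3. From the sign to blow-up

**Lemma 3.** *Let $p>1$. If a sign-changing solution of (1) satisfies $\int u\varphi>0$, then it has two-sided blow-up.*

Step 1 of the proof is the linearization argument of [1]. Step 2 is Kaplan's method [8] with the weight $u^+=\max(u,0)$; it replaces the appeal to bounds on global solutions. For the analogue of Step 2 for positive steady states, see [10, Theorem 17.8].

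*Proof.* **Step 1: at some time, $v_\theta$ lies strictly above or strictly below $u$.**

Let $X=\{g\in C^1(\overline\Omega):g|_{\partial\Omega}=0\}$, and let
$$P=\{g\in X:\ g>0\text{ in }\Omega,\ \partial_\nu g<0\text{ on }\partial\Omega\},$$
where $\nu$ is the outer normal. The set $P$ is open in $X$, and $\varphi\in P$ by the Hopf lemma.

Let $A=\Delta+f'(u)$, with Dirichlet boundary conditions. By linear parabolic smoothing, $e^{A}:L^2\to X$ is bounded, and
$$\|e^{tA}g\|_X\le C_T\,t^{-1/2}\|g\|_\infty\qquad(0<t\le T).$$
The top eigenvalue $\mu$ of $A$ is simple, so
$$e^{-\mu t}e^{tA}u\to\Big(\int u\varphi\Big)\varphi\quad\text{in }L^2\text{ as }t\to\infty.$$
Applying $e^{-\mu}e^A$ shows that the convergence also holds in $X$. We can therefore fix $T>0$ with $e^{TA}u\in P$.

By continuous dependence, $v_\theta$ exists on $[0,T]$ for $\theta$ near $1$, and $v_\theta\to u$ uniformly on $\overline\Omega\times[0,T]$ as $\theta\to1$. The quotient $z_\theta=(v_\theta-u)/(\theta-1)$ solves
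$$\partial_tz_\theta=Az_\theta+r_\theta z_\theta,\qquad z_\theta(0)=u,$$
where
$$r_\theta=\int_0^1f'\big(u+s(v_\theta-u)\big)\,ds-f'(u)\to0\quad\text{uniformly}.$$
By the maximum principle, the $z_\theta$ are uniformly bounded on $\overline\Omega\times[0,T]$. Duhamel's formula then gives
$$\|z_\theta(T)-e^{TA}u\|_X\le2C_T\sqrt T\,\|r_\theta z_\theta\|_\infty\to0.$$
So $z_\theta(T)\in P$ for all $\theta\neq1$ close to $1$. For such $\theta$, either $v_\theta(T)>u$ in $\Omega$ or $v_\theta(T)<u$ in $\Omega$.

**Step 2: either ordering forces finite-time blow-up.**

Write $v=v_\theta$. This step uses only that $u$ is a sign-changing solution. Replacing $(u,v)$ by $(-u,-v)$ if necessary, we may thus assume that $v(T)>u$. The set $D=\{u>0\}$ is nonempty. By comparison, $w=v-u\ge0$ for $t\ge T$, as long as $v$ exists.

Test (1) with $w\min(ku^+,1)$, drop the nonnegative term containing $w|\nabla u|^2$, and let $k\to\infty$. This gives Kato's inequality
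$$\int_D\nabla u\cdot\nabla w\le\int_Du^pw.$$
Set $y(t)=\int_Dwu$, so that $y(T)>0$. Testing $w_t-\Delta w=f(v)-f(u)$ with $u^+$, we obtain
$$y'\ge\int_D\big(v^p-u^p-u^{p-1}w\big)\,u=\int_Dv^p\Big(1-\Big(\frac uv\Big)^{p-1}\Big)u.$$
For $0\le s\le1$ we have $1-s^{p-1}\ge c(1-s)$, where $c=\min(1,p-1)$. On $D$ we have $0<u\le v$ and $0\le w\le v$. Hence, by Jensen's inequality,
$$y'\ \ge\ c\int_Dv^{p-1}w\,u\ \ge\ c\int_Dw^pu\ \ge\ c\Big(\int_Du\Big)^{1-p}y^p.$$
Since $p>1$ and $y(T)>0$, this cannot hold for all $t\ge T$. So $v$ blows up in finite time. ∎

This completes the proofs of Theorems B and A.

## 4. Further consequences

### 4.1. Dimension two

For $n=2$ we have $\delta=2$, and $M^2\ge\Lambda^{2/(p-1)}\to1$ as $p\to\infty$. Theorem B therefore gives the following.

**Corollary 4.** *Let $n=2$, and let $(u_p)$ be sign-changing solutions of (1) such that $pE$ stays bounded and $(m/M)^{p-1}\to0$ as $p\to\infty$. Then $u_p$ has two-sided blow-up for all large $p$.*

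These hypotheses are conditions (A) and (B1) of [3]. Theorem 1.1 of [3] also assumes a decay condition (B2) on the positive part; see [3, Proposition 2.3]. That condition is thus unnecessary.

### 4.2. The critical exponent

Let $n\ge3$ and $p=p_S$. Ianni, Musso and Pistoia consider sign-changing bubble-tower solutions in a domain with a sufficiently small hole. They prove that these satisfy $\int u\varphi>0$ [7, Proposition 3.2]. They deduce that $v_\theta$ blows up in finite *or infinite* time for $\theta\ne1$ near $1$, and they obtain finite time for radial solutions in an annulus [7, Theorems 1.1 and 1.2].

Lemma 3 has no restriction on $p$. Together with their Proposition 3.2, it shows that the blow-up occurs in finite time in all these domains.

### 4.3. The energy hypothesis is unnecessary

Assume that
$$n<2+\frac{4p}{p-1}+4\sqrt{\frac p{p-1}},\tag{7}$$
that is, $p$ lies below the Joseph–Lundgren exponent. Condition (7) holds for all $p>1$ if $n\le10$, and for $1<p\le p_S$ in every dimension $n\ge3$.

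**Theorem C.** *Under (7), there is a constant $K=K(n,p)$, locally bounded in $p$ and independent of $\Omega$, with the following property. Every sign-changing solution of (1) with $M>Km$ satisfies $\int u\varphi>0$ and has two-sided blow-up. In particular, Theorem A holds without hypothesis (a).*

*Proof.* It suffices to prove that $\mu\ge c_0M^{p-1}$, with $c_0=c_0(n,p)>0$ locally uniform in $p$. Lemmas 1 and 3 then apply with $K=(2p/c_0)^{1/(p-1)}$. We localize (5), following Farina's integral estimate for stable solutions [5].

Replacing $u$ by $M^{-1}u(x_0+M^{-(p-1)/2}x)$ on the rescaled domain replaces $\mu$ by $\mu/M^{p-1}$. So assume that $M=u(0)=1$. Then $\mu>0$ by Lemma 2, and testing (2) with $\varphi$ gives $\mu\le p$.

By (7), we can choose $\gamma$ with $1<\gamma<p+\sqrt{p(p-1)}$ such that
$$q:=2\gamma+p-1>\frac{n(p-1)}2.$$
For $\gamma$ in this range, $\kappa=(2\gamma-1)/\gamma^2$ satisfies $p\kappa>1$. Put $g=|u|^\gamma$ and $\eta=e^{-\sqrt\mu\,|x|}$, and set
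$$I=\int|u|^q\eta^2,\qquad a=\|\eta\nabla g\|_2,\qquad b=\|g\nabla\eta\|_2=\sqrt\mu\,\|g\eta\|_2.$$
Test (1) with $|u|^{2\gamma-2}u\,\eta^2$, and take $\psi=g\eta$ in (3). This gives, respectively,
$$\kappa a^2\le I+2ab,\qquad pI\le(a+b)^2+b^2.$$
Hence $(p\kappa-1)a^2\le2(p+1)ab+2b^2$. It follows that $a\le Cb$ and $I\le Cb^2$, where $C$ denotes constants depending only on $n$, $p$ and $\gamma$. By Hölder's inequality,
$$I\le C\mu\int|u|^{2\gamma}\eta^2\le C\mu\,I^{2\gamma/q}\Big(\int_{\mathbb R^n}\eta^2\Big)^{(p-1)/q}.$$
Since $\int_{\mathbb R^n}\eta^2=C\mu^{-n/2}$, we obtain
$$I\le C\mu^{\frac q{p-1}-\frac n2}.$$

On the other hand, $G_1(x)\le e^{-|x|^2/4}\le e^{4\mu}\eta(x)^2$. So (6) with $t=1$ gives $I\ge e^{-q-4p}$. The exponent $\frac q{p-1}-\frac n2$ is positive, and therefore $\mu\ge c_0>0$. The same $\gamma$ works for all nearby $p$, with uniform constants. ∎
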